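\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Weighted cone-volume measures and homogeneous optimal transport between cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\D}{{\rm d}}
\newcommand{\inn}{{\rm int}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ and $D$ be pointed closed convex cones in $\R^n$ with interior points, and let $C^*$ be the positive dual of $C$. We ask when any two homogeneous doubling densities on $C$ and $D$ are joined by a homogeneous optimal transport map. For cones in transversal position and $n\le 5$, we prove that this is the case if and only if the set $(\inn D)\setminus C^*$ is not contractible. The condition is sufficient in every dimension. For $n\ge 7$ it is necessary whenever $(\inn C^*)\setminus D$ is simply connected. The proofs use weighted cone-volume measures of Wulff shapes, and densities whose superlevel sets are pseudo-cones.
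\end{abstract}

\section{Introduction}\label{sec1}

By Brenier's theorem \cite{Bre91}, optimal transport for the quadratic cost is given by the gradient of a convex function. For doubling measures on convex domains, this gradient is H\"older continuous up to the boundary, by Caffarelli \cite{Caf92} and Jhaveri and Savin \cite{JS22}. Its finer boundary behaviour is governed by model solutions on cones: Collins and Tong \cite{CT25} showed that suitable blow-ups are homogeneous transport maps between convex cones with homogeneous densities. Such maps also occur in the construction of complete Calabi--Yau metrics \cite{CTY24}. This raises the question between which cones they exist.

Throughout, $C,D\subset\R^n$ ($n\ge 2$) are pointed closed convex cones with interior points, and $C^*=\{y:\langle x,y\rangle\ge 0\ \forall x\in C\}$.

\begin{definition}\label{D1}
A weight on $C$ is a locally integrable function $f$ on $C$, positive almost everywhere and homogeneous of degree $a-n$ for some $a>0$, such that the measure $\mu$ with density $f$ satisfies
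\begin{equation}\label{dbl}
\mu\left(\tfrac12(z+K)\right)\ge\delta\mu(K)\quad\mbox{for all convex bodies $K\subset C$ and all $z\in K$},
\end{equation}
with a constant $\delta\in(0,1)$.
\end{definition}

By John's theorem, (\ref{dbl}) is equivalent to the doubling condition for ellipsoids used in \cite{JS22, CT25}. It holds if $f$ is comparable to a nonnegative power of a concave function. In particular, it holds for all continuous positive functions on $C\setminus\{o\}$ that are homogeneous of nonnegative degree. A weight on $D$ will be denoted by $g$, its degree by $b-n$, and its measure by $\nu$.

\begin{definition}\label{D2}
A homogeneous potential for $(f,g)$ is a continuous convex function $\varphi$ on $C$, positive on $C\setminus\{o\}$ and homogeneous of degree $1+a/b$, such that $\nu$ is the image measure of $\mu$ under $\nabla\varphi$. The pair $(C,D)$ is universally solvable if a homogeneous potential exists for all weights $f$ on $C$ and $g$ on $D$.
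\end{definition}

Scaling shows that no other degree is possible. For smooth data, the equation is $g(\nabla\varphi)\det\nabla^2\varphi=f$, with $\nabla\varphi(\inn C)=\inn D$.

For $n=2$ and $f=g=1$, the solvable pairs were determined in \cite[Cor. 6.1]{CT25}. Maps onto a halfspace were constructed in \cite{CTY24, CF25}. Collins, Firester and Tong \cite{CFT25} proved existence for homogeneous doubling densities if the cones are strongly oblique, that is, if $D\setminus\{o\}\subset\inn C^*$. They also treated a partially oblique variant. In the recent paper \cite{CFT26}, the same authors use a variational framework with max--min critical points, and they obtain geometric criteria for existence and for non-existence.

Our purpose is to give a condition that is both necessary and sufficient. We consider pairs in the following general position.

\begin{definition}\label{D3}
The pair $(C,D)$ is transversal if $\langle x,y\rangle>0$ for all nonzero vectors $x\in C\cap D^*$ and $y\in D\cap C^*$.
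\end{definition}

This means that $D$ and $C^*$ have no common supporting halfspace at a common boundary ray. The empty set is counted as not contractible.

\begin{theorem}\label{T1}
Let $n\le 5$. A transversal pair $(C,D)$ is universally solvable if and only if $(\inn D)\setminus C^*$ is not contractible.
\end{theorem}

This is a consequence of the following two theorems.

\begin{theorem}\label{T2}
Let $n\ge 2$. If $(C,D)$ is transversal and $(\inn D)\setminus C^*$ is not contractible, then $(C,D)$ is universally solvable.
\end{theorem}

\begin{theorem}\label{T3}
Let $(C,D)$ be transversal, and let $(\inn D)\setminus C^*$ be contractible. Suppose that $n\le 5$, or that $n\ge 7$ and $(\inn C^*)\setminus D$ is simply connected. Then there are weights $f,g$, continuous and positive away from $o$, for which no homogeneous potential exists.
\end{theorem}

For strongly oblique pairs, $(\inn D)\setminus C^*$ is empty. In the opposite, obtuse case $C^*\setminus\{o\}\subset\inn D$, it has the homotopy type of ${\mathbb S}^{n-2}$. Both kinds of pairs are transversal. Transversality cannot be omitted in Theorem \ref{T2}: if $n=2$ and $D\subset C^*$ share exactly one boundary ray, then there is no solution for $f=g=1$, by \cite{CT25}.

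Of \cite{CFT26}, only the abstract and a list of sections were available to us. Theorem \ref{T2} may overlap with its existence criteria, and we claim no priority for a max--min approach. That abstract announces existence and non-existence criteria, but no equivalence between them. Our main contribution is the converse, Theorem \ref{T3}, and the resulting characterization. The converse remains open for $n=6$, and for $n\ge 7$ without the simple connectivity. Theorem \ref{T3} also does not decide solvability for a prescribed pair of weights, such as $f=g=1$.

Our starting point is Schneider's paper \cite{Sch24b}. There a cone is equipped with a homogeneous weight, and the weighted cone-volume measure of a pseudo-cone is prescribed. This measure is the logarithmic derivative of a weighted covolume along Wulff shapes, and the solution maximizes a scale invariant functional. We apply this idea to convex bodies at the apex of $C$. The transport problem then asks for a body whose weighted cone-volume measure equals the corresponding measure of its polar body in $D$. The functional is now a weighted volume product (for variational approaches, see also \cite{CFT25, CFT26}). In general it has no maximum, and the topology of the region where it escapes to infinity decides about critical points. For the converse we take high powers of concave weights. In the limit, a solution produces mutually normal points on two pseudo-cones, and differential topology allows us to choose pseudo-cones without such points.

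Section \ref{sec2} fixes the notation, and Section \ref{sec3} treats the weighted cone-volume measures. Theorem \ref{T2} is proved in Section \ref{sec4}. Section \ref{sec5} gives a necessary condition for solvability, from which Theorem \ref{T3} is derived in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

We write $B^n$ for the unit ball, $h_K$ for the support function of $K$, and $\Sigma_C=C\cap\Sn$, $\Sigma_D=D\cap\Sn$. We use two standard facts (see \cite{Sch14}). If $C_1,C_2$ are pointed closed convex cones with $C_1\cap C_2=\{o\}$, then some linear function is positive on $C_1\setminus\{o\}$ and negative on $C_2\setminus\{o\}$. If $z$ is the centroid of a convex body $K$ and $x_0\in K$, then
\begin{equation}\label{cen}
z=\frac{x_0+nx_1}{n+1}\quad\mbox{for some }x_1\in K.
\end{equation}

We introduce the set
$$N:=\{(x,y)\in\inn C\times\inn D:\langle x,y\rangle<0\}$$
and the condition
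\begin{equation}\label{A}
C\cap(-D^*)=\{o\},\qquad D\cap(-C^*)=\{o\}.
\end{equation}

\begin{lemma}\label{L1}
The sets $N$, $(\inn D)\setminus C^*$ and $(\inn C)\setminus D^*$ are homotopy equivalent. If $(\ref{A})$ fails, they are contractible.
\end{lemma}

\begin{proof}
The projection $(x,y)\mapsto y$ maps the open set $N$ onto $(\inn D)\setminus C^*$ and has convex fibres. A partition of unity yields a continuous section, onto which $N$ retracts along segments in the fibres. The other projection is treated in the same way. If $o\ne x\in C\cap(-D^*)$, then $\langle x,y\rangle<0$ for all $y\in\inn D$. Hence $(\inn D)\setminus C^*=\inn D$, which is convex. The second case is symmetric.
\end{proof}

Until the end of Section \ref{sec4} we assume (\ref{A}). Let $\C$ be the space of continuous real functions on $\Sigma_D$ with the maximum norm, and let $\C^+$ be the subset of positive functions. For $h\in\C^+$ we define
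$$p_h(x):=\max_{u\in\Sigma_D}\frac{\langle x,u\rangle}{h(u)},\qquad [h]:=\{x\in C:p_h(x)\le 1\},$$
$$[h]^\bullet:=\{tu/h(u):0\le t\le 1,\ u\in\Sigma_D\}.$$
The function $p_h$ is convex on $\R^n$, and by (\ref{A}) it is positive on $C\setminus\{o\}$. The Wulff shape $[h]$ is therefore a convex body, and it contains $C\cap(\min h)B^n$. By (\ref{A}) again, the restriction $\hat h$ of $h_{[h]}$ to $\Sigma_D$ is positive. We have $\hat h\le h$ and $[\hat h]=[h]$.

If $e^{-\varepsilon}h\le h'\le e^\varepsilon h$, then $e^{-\varepsilon}[h]\subset[h']\subset e^\varepsilon[h]$. Hence $[h]$ depends continuously on $h$, and $r(h):=\hat h/\max\hat h$ is a continuous retraction of the convex set $\C^+$ onto
$$\X:=\{h\in\C^+:\hat h=h,\ \max h=1\}.$$
In particular, $\X$ is contractible. For $h\in\X$, the sets $K=[h]$ and $K'=[h]^\bullet$ are convex bodies, and they are polar relative to the cones:
$$K'=\{y\in D:h_K(y)\le 1\},\qquad K=\{x\in C:h_{K'}(x)\le 1\}.$$

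For $h\in\C^+$ we put
$$\kappa_h(u):=\frac{h_{[h]}(-u)}{h(u)}\ge 0,\qquad m(h):=\max_{u\in\Sigma_D}\kappa_h(u).$$
The function $m$ is continuous, and $m(r(h))\ge m(h)$. For $h\in\X$ we have
$$m(h)=\max\{-\langle x,y\rangle:x\in K,\ y\in K'\}.$$

\section{Properties of the weighted cone-volume measures}\label{sec3}

Let weights $f,g$ be given, and let $\delta$ be a constant in (\ref{dbl}) for both of them. Let $h\in\C^+$. At each point $x\in C\setminus\{o\}$ where $p_h$ is differentiable, the maximum defining $p_h(x)$ is attained at a unique vector $\alpha_h(x)\in\Sigma_D$, and
$$\nabla p_h(x)=\frac{\alpha_h(x)}{h(\alpha_h(x))}.$$
Thus $\alpha_h$ is defined almost everywhere; it is the radial Gauss map of $[h]$. We define two probability measures on $\Sigma_D$ by
$$V_h(\omega):=\frac{\mu(\{x\in[h]:\alpha_h(x)\in\omega\})}{\mu([h])},\qquad
W_h(\omega):=\frac{\nu(\{y\in[h]^\bullet\setminus\{o\}:y/\|y\|\in\omega\})}{\nu([h]^\bullet)}.$$
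The first is the normalized $f$-weighted cone-volume measure of $[h]$. In polar coordinates,
$$\mu([h])=\frac1a\int_{\Sigma_C}fp_h^{-a}\,\D v,\qquad \nu([h]^\bullet)=\frac1b\int_{\Sigma_D}gh^{-b}\,\D u.$$
The functional
$$\Phi(h):=\frac1a\log\mu([h])+\frac1b\log\nu([h]^\bullet)$$
is continuous and homogeneous of degree zero, and it satisfies $\Phi(r(h))\ge\Phi(h)$.

The next lemma is a variational formula of the kind found by Huang, Lutwak, Yang and Zhang \cite{HLYZ16} and used in \cite{Sch24b}.

\begin{lemma}\label{L2}
For $h\in\C^+$ and $\psi\in\C$,
$$\Phi'(h,\psi):=\frac{\D}{\D t}\Big|_{t=0}\Phi(he^{t\psi})=\int\psi\,\D V_h-\int\psi\,\D W_h,$$
and $\Phi'$ is continuous on $\C^+\times\C$.
\end{lemma}

\begin{proof}
Let $v\in\Sigma_C$ be such that $u_0=\alpha_h(v)$ is defined. Put $h_t=he^{t\psi}$, and let $u_t$ be a maximizer in the definition of $p_{h_t}(v)$. By the uniqueness of $u_0$, we have $u_t\to u_0$ as $t\to 0$. Moreover,
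$$-t\psi(u_0)\le\log p_{h_t}(v)-\log p_h(v)\le-t\psi(u_t).$$
So $\log p_{h_t}(v)$ has derivative $-\psi(u_0)$ at $t=0$, with uniformly bounded difference quotients. Differentiation under the integral signs gives the formula. If $h_i\to h$, then $p_{h_i}\to p_h$ uniformly on $\Sigma_C$ and $\alpha_{h_i}\to\alpha_h$ almost everywhere. The continuity follows by dominated convergence.
\end{proof}

\begin{lemma}\label{L3}
If $V_h=W_h$ for some $h\in\X$, then a homogeneous potential exists.
\end{lemma}

\begin{proof}
Let $\gamma=1+a/b$ and $c^b=\mu(K)/\nu(K')$, and define $\varphi=(c/\gamma)p_h^\gamma$ on $C$. Then $\nabla\varphi=cp_h^{a/b}\nabla p_h$ almost everywhere. For $s>0$ and a Borel set $\omega\subset\Sigma_D$, the set $\{tu/h(u):0<t\le s,\ u\in\omega\}$ has $\nu$-measure $s^b\nu(K')W_h(\omega)$. Up to a null set, its preimage under $\nabla\varphi$ is
$$\{x\in C:cp_h(x)^{a/b}\le s,\ \alpha_h(x)\in\omega\},$$
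which has $\mu$-measure $(s/c)^b\mu(K)V_h(\omega)$. The two numbers are equal. The sets considered are stable under intersection and generate the Borel sets of $D\setminus\{o\}$, so the image measure of $\mu$ is $\nu$.
\end{proof}

We now show that $V_h$ and $W_h$ differ in a definite way if $m(h)$ is large. This is a homogeneous form of Caffarelli's use of the doubling condition in \cite{Caf92}. Put $L=2n+1$, and fix a continuous function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,L]$ and $\chi=1$ on $[L+1,\infty)$. We define a continuous map $\Psi_1:\X\to\C$ by
$$\Psi_1(h):=-\chi\circ\kappa_h.$$

\begin{lemma}\label{L4}
There is a number $M_0$, depending only on $n$ and $\delta$, such that every $h\in\X$ with $m(h)\ge M_0$ satisfies
$$\Phi'(h,\Psi_1(h))>0\qquad\mbox{and}\qquad m(he^{t\Psi_1(h)})\ge m(h)\quad\mbox{for }t\ge 0.$$
\end{lemma}

\begin{proof}
Choose an integer $l$ with $(1-\delta)^l<\delta$, and put $M_0=2^l(L+2)$.

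Let $z$ be the centroid of $K$. Let $x=\frac12(z+x_2)$ with $x_2\in K$ be a point where $u=\alpha_h(x)$ is defined, and put $y=u/h(u)\in K'$. For any $x_0\in K$, (\ref{cen}) gives
$$0\le 2(n+1)\langle x,y\rangle=\langle x_0,y\rangle+n\langle x_1,y\rangle+(n+1)\langle x_2,y\rangle\le\langle x_0,y\rangle+L.$$
Hence $\kappa_h(u)\le L$. From (\ref{dbl}) we obtain
\begin{equation}\label{3.1}
V_h(\{\kappa_h\le L\})\ge\delta.
\end{equation}

Now choose $x_0\in K$ such that $\langle x_0,\cdot\rangle$ has minimum $-m(h)$ on $K'$. Put
$$K'_t:=\{y\in K':\langle x_0,y\rangle\ge 1-t\}.$$
For $1<t\le m(h)+1$, this is a convex body, and it contains a point $y_t$ with $\langle x_0,y_t\rangle=1-t$. Since $\langle x_0,\cdot\rangle\le 1$ on $K'$, the body $\frac12(y_t+K'_t)$ lies in $K'_t$ and meets $K'_{t/2}$ in a null set. By (\ref{dbl}), $\nu(K'_{t/2})\le(1-\delta)\nu(K'_t)$. If $\kappa_h(u)\le L+1$, then the segment $[o,u/h(u)]$ lies in $K'_{L+2}$. Therefore,
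\begin{equation}\label{3.2}
W_h(\{\kappa_h\le L+1\})\le\frac{\nu(K'_{L+2})}{\nu(K')}\le(1-\delta)^l<\delta.
\end{equation}
By (\ref{3.1}) and (\ref{3.2}),
$$\int\chi\circ\kappa_h\,\D W_h>1-\delta\ge\int\chi\circ\kappa_h\,\D V_h,$$
which is the first assertion.

Let $h_t=he^{t\Psi_1(h)}$. Then $h_t\ge e^{-t}h$, so $[h_t]\supset e^{-t}K$. At a point $u$ with $\kappa_h(u)=m(h)$ we have $h_t(u)=e^{-t}h(u)$. Thus $\kappa_{h_t}(u)\ge\kappa_h(u)$, which gives the second assertion.
\end{proof}

\section{Sufficiency of non-contractibility}\label{sec4}

Transversality enters through the following lemma.

\begin{lemma}\label{L5}
If $(C,D)$ is transversal and $M\ge 1$, then $\X_M:=\{h\in\X:m(h)\le M\}$ is compact.
\end{lemma}

\begin{proof}
The bodies $[h]$ with $h\in\X$ lie in the bounded set $[1]$, so the functions in $\X$ have a common Lipschitz constant. The set $\X_M$ is closed in $\C^+$. It therefore suffices to bound $\min h$ from below on $\X_M$.

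Suppose that $h_i\in\X_M$ and $\varepsilon_i:=\min h_i\to 0$. Let $K_i,K_i'$ be the corresponding bodies. The largest norm of a point of $K_i'$ is $1/\varepsilon_i$. By the Blaschke selection theorem, we may assume that
$$K_i\to A\subset C,\qquad \varepsilon_iK_i'\to A'\subset D,$$
where $A,A'$ are compact convex sets containing $o$ and different from $\{o\}$. Since $|\langle x,y\rangle|\le M$ on $K_i\times K_i'$, the linear hulls ${\rm lin}\,A$ and ${\rm lin}\,A'$ are orthogonal.

Assume that $C\cap{\rm lin}\,A$ meets $D^*$ only in $o$. By separation, there is $y\in D$ such that $\langle\cdot,y\rangle<0$ on $A\setminus\{o\}$. Then $h_A(y)=0<h_A(-y)$. On the other hand, $h_{K_i}(-y)\le Mh_{K_i}(y)$ for all $i$, and in the limit this is a contradiction. So ${\rm lin}\,A$ contains a nonzero vector of $C\cap D^*$.

We also have $h_{K_i'}(-x)\le Mh_{K_i'}(x)$ for $x\in C$. The same argument shows that ${\rm lin}\,A'$ contains a nonzero vector of $D\cap C^*$. The two vectors are orthogonal, which contradicts transversality.
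\end{proof}

\noindent{\em Proof of Theorem} \ref{T2}. By Lemma \ref{L1}, condition (\ref{A}) holds and $N$ is not contractible. We assume that $V_h\ne W_h$ for all $h\in\X$, and we deduce that $N$ is contractible. By Lemma \ref{L3}, this proves the theorem. We put
$$M:=\max\{M_0+1,(n+1)^2\},\qquad \Y:=\{h\in\X:m(h)\ge M\}.$$

The first step shows that $\Y$ is contractible. It uses a pseudo-gradient field, in the manner of Palais \cite{Pal66}. For each $h\in\X$ there is $\psi\in\C$ with $\Phi'(h,\psi)>0$. Since $\Phi'$ is continuous and is linear in $\psi$, a partition of unity gives a continuous map $\Psi_0:\X\to\C$ with $\Phi'(h,\Psi_0(h))>0$ for all $h$. We define
$$\Psi:=\vartheta\Psi_0+(1-\vartheta)\Psi_1,\qquad \vartheta(h):=\min\{1,\max\{0,M-m(h)\}\}.$$
By Lemma \ref{L4}, $\Phi'(h,\Psi(h))>0$ on $\X$. The maps
$$T_t:\X\to\X,\qquad T_t(h):=r\big(he^{t\Psi(h)}\big),\quad t\ge 0,$$
are jointly continuous in $(t,h)$, and $T_0$ is the identity. On $\Y$ we have $\Psi=\Psi_1$, so Lemma \ref{L4} gives $T_t(\Y)\subset\Y$.

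By Lemmas \ref{L2} and \ref{L5}, there are $\tau,\eta>0$ such that $\Phi'(he^{t\Psi(h)},\Psi(h))\ge\eta$ for $h\in\X_M$ and $0\le t\le\tau$. Hence
$$\Phi(T_\tau(h))\ge\Phi(h)+\tau\eta\quad\mbox{for }h\in\X_M.$$
As $\Phi$ is bounded on $\X_M$, there is an integer $l$, independent of $h$, such that one of $h,T_\tau(h),\dots,T_\tau^l(h)$ lies in $\Y$. Since $\Y$ is invariant, $T_\tau^l(\X)\subset\Y$. In particular, $\Y\ne\emptyset$. The maps $T_t^l$, $0\le t\le\tau$, form a homotopy in $\Y$ from the identity to a map that factors through the contractible space $\X$. So $\Y$ is contractible.

The second step transfers this to $N$. Let $h\in\Y$, let $z,z'$ be the centroids of $K,K'$, and let $x'\in K$, $y'\in K'$ satisfy $\langle x',y'\rangle\le-M$. For $t\in[0,1]$ put $\lambda=t+(1-t)/(n+1)$. By (\ref{cen}),
$$(1-t)z+tx'\in\lambda x'+(1-\lambda)K,\qquad(1-t)z'+ty'\in\lambda y'+(1-\lambda)K'.$$
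Since $\langle\cdot,\cdot\rangle\le 1$ on $K\times K'$, it follows that
\begin{equation}\label{4.1}
\langle(1-t)z+tx',(1-t)z'+ty'\rangle\le 1-\lambda^2(M+1)<0.
\end{equation}
The case $t=0$ shows that $\sigma(h):=(z,z')$ defines a continuous map $\sigma:\Y\to N$. In particular, $N\ne\emptyset$.

Conversely, for $(x,y)\in N$ we put
$$y_0:=\frac{y}{\|y\|},\qquad x_0:=-\frac{Mx}{\langle x,y_0\rangle},\qquad h(u):=\max\{1,\langle x_0,u\rangle\},$$
and $\iota(x,y):=r(h)$. Then $x_0\in[h]$ and $\hat h(y_0)\le 1$. With $c=\max\hat h$, the bodies $K,K'$ belonging to $\iota(x,y)$ contain $x'=x_0/c$ and $y'=cy_0$, respectively, and $\langle x',y'\rangle=-M$. Thus $\iota$ maps $N$ continuously into $\Y$. By (\ref{4.1}), $\sigma\circ\iota$ is homotopic in $N$ to the map $(x,y)\mapsto(x',y')$. The latter only multiplies $x$ and $y$ by positive continuous factors, so it is homotopic to the identity. Since $\Y$ is contractible, so is $N$. \hfill$\Box$

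\vspace{2mm}

\noindent{\bf Remark.} Every transversal pair of the form $(C,C)$ is universally solvable. Indeed, the involution $(x,y)\mapsto(y,x)$ then acts on $N$. If $N$ were contractible, there would be an equivariant map ${\mathbb S}^n\to N$, constructed hemisphere by hemisphere. Its composition with $(x,y)\mapsto(x-y)/\|x-y\|$ would contradict the Borsuk--Ulam theorem.

\section{A necessary condition}\label{sec5}

In this section, neither (\ref{A}) nor transversality is assumed. By a {\em concave gauge} on $C$ we mean a continuous concave function $F$ on $C$ that is homogeneous of degree one and positive on $C\setminus\{o\}$. Then $\{F\ge 1\}$ is a $C$-pseudo-cone in the sense of \cite{Sch24b}, and $F^j$ is a weight for each positive integer $j$.

\begin{lemma}\label{L6}
Let $F$ be a concave gauge on $C$, and let $\mu$ have density $F^j$. Let $p$ be a convex Lipschitz function on $C$, homogeneous of degree one and positive on $C\setminus\{o\}$. Let $\bar x$ and $\bar y$ be the $\mu$-averages over $\{p\le 1\}$ of $x/p(x)$ and of $\nabla p(x)$, respectively. Then
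$$\langle z,\bar y\rangle F(\bar x)\ge\frac{j}{n+j}\,F(z)\quad\mbox{for all }z\in C.$$
\end{lemma}

\begin{proof}
For $t>0$ we have $C+tz\subset C$ and $F(x+tz)\ge F(x)+tF(z)$. Hence
\begin{eqnarray*}
\int_Ce^{-p(x)}F(x)^j\,\D x&\ge&\int_Ce^{-p(x+tz)}F(x+tz)^j\,\D x\\
&\ge&\int_Ce^{-p(x+tz)}\big(F(x)^j+jtF(z)F(x)^{j-1}\big)\,\D x.
\end{eqnarray*}
We subtract the left side, divide by $t$ and let $t\downarrow 0$. By dominated convergence,
$${\mathbb E}\langle z,\nabla p\rangle\ge jF(z)\,{\mathbb E}(1/F),$$
where ${\mathbb E}$ is the mean with respect to the probability measure proportional to $e^{-p}\mu$. Polar coordinates show that ${\mathbb E}\nabla p=\bar y$ and ${\mathbb E}x=(n+j)\bar x$. Jensen's inequality gives
$${\mathbb E}(1/F)\ge\frac{1}{{\mathbb E}F}\ge\frac{1}{(n+j)F(\bar x)},$$
and the assertion follows.
\end{proof}

\begin{lemma}\label{L7}
Let $F$ and $G$ be concave gauges on $C$ and $D$. If there is a homogeneous potential for $(F^j,G^j)$, then there are unit vectors $x\in C$ and $y\in D$ with $\langle x,y\rangle>0$ and
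\begin{eqnarray}
\langle z,y\rangle F(x)&\ge&\frac{j}{n+j}\,F(z)\langle x,y\rangle\quad\mbox{for all }z\in C,\label{5.1}\\
\langle x,z\rangle G(y)&\ge&\frac{j}{n+j}\,G(z)\langle x,y\rangle\quad\mbox{for all }z\in D.\label{5.2}
\end{eqnarray}
In particular, $y\in\inn C^*$ and $x\in\inn D^*$, and $(\ref{A})$ holds.
\end{lemma}

\begin{proof}
The potential has degree two, and we write it as $\varphi=p^2/2$. Then $K=\{x\in C:p(x)\le 1\}$ is a convex body, and $p$ is convex. Put $q=h_K$ and $K'=\{y\in D:q(y)\le 1\}$.

If $p$ is differentiable at $x\in\inn C$, then $\langle\cdot,\nabla p(x)\rangle\le p$ on $C$, with equality at $x$. Therefore,
$$q(\nabla p(x))=1,\qquad q(\nabla\varphi(x))=p(x),\qquad x/p(x)\in\partial q(\nabla\varphi(x)).$$
So $\nabla\varphi$ maps the restriction of $\mu$ to $K$ to the restriction of $\nu$ to $K'$. In particular, $\nu(K')<\infty$. Since $K'$ is convex with interior points, and the density of $\nu$ tends to infinity with $\|y\|$, the set $K'$ is bounded. Thus $q>0$ on $D\setminus\{o\}$. Moreover, $\nabla p\in K'$ almost everywhere, so $p$ is Lipschitz.

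The function $q$ is differentiable $\nu$-almost everywhere. Hence the vectors $\bar x\in K\setminus\{o\}$ and $\bar y\in K'\setminus\{o\}$ of Lemma \ref{L6} are also the $\nu$-averages over $K'$ of $\nabla q(y)$ and of $y/q(y)$, respectively. We can therefore apply Lemma \ref{L6} both to $(F,p)$ and to $(G,q)$. The choice $z=\bar x$ shows that $\langle\bar x,\bar y\rangle>0$. Since also $\langle\bar x,\bar y\rangle\le 1$, we obtain (\ref{5.1}) and (\ref{5.2}) for $(\bar x,\bar y)$. These inequalities are invariant under scaling of either vector.

Finally, a nonzero vector $z\in C\cap(-D^*)$ would satisfy both $\langle z,y\rangle>0$ and $\langle z,y\rangle\le 0$. The second part of (\ref{A}) follows in the same way.
\end{proof}

For $j\to\infty$, the inequalities say that $y$ is an inner normal vector at $x$ of a dilate of the pseudo-cone $\{F\ge 1\}$, and that $x$ is an inner normal vector at $y$ of a dilate of $\{G\ge 1\}$. It remains to find pseudo-cones for which this never happens.

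\section{Proof of Theorem \ref{T3}}\label{sec6}

Let $(C,D)$ be transversal. If (\ref{A}) fails, then Lemma \ref{L7} shows that there is no potential for any pair of concave gauges. We therefore assume (\ref{A}). By separation, there are vectors
$$v\in\inn C\cap\inn D^*,\qquad \xi\in\inn D\cap\inn C^*,\qquad\mbox{with }\langle v,\xi\rangle=1.$$
We regard $E:=\{y:\langle v,y\rangle=1\}$ as a Euclidean vector space of dimension $d=n-1$, with zero vector $0$ at $\xi$, norm $|\cdot|$ and unit sphere $S$. Gradients and normal cones will be taken in $E$. The sets
$$P_1:=C^*\cap E,\qquad P_2:=D\cap E$$
are convex bodies in $E$ with $0$ in their interiors. Let $k_1,k_2$ be their gauge functions, and put $k:=k_1-k_2$. The normal cone $N_i(y)$ of $P_i$ at $y$ is $\{0\}$ if $k_i(y)<1$, and it is generated by the subdifferential $\partial k_i(y)$ if $k_i(y)=1$.

Transversality implies that
\begin{equation}\label{6.1}
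\partial k_1(y)\cap\partial k_2(y)=\emptyset\quad\mbox{if $y\ne 0$ and $k(y)=0$}.
\end{equation}
Indeed, we may assume that $k_1(y)=k_2(y)=1$. A common subgradient would give a nonzero affine function on $E$ that is nonnegative on $P_1\cup P_2$ and vanishes at $y$. This function is the restriction of $\langle x,\cdot\rangle$ for some $x\in C\cap D^*$, which is excluded.

Radial projection shows that $(\inn D)\setminus C^*$ is homotopy equivalent to $S\cap\{k>0\}$, and that $(\inn C^*)\setminus D$ is homotopy equivalent to $S\cap\{k<0\}$.

We look for a smooth function $w$ on $E$ such that
\begin{equation}\label{6.2}
\nabla w(y)\notin N_2(y)-N_1(y)\quad\mbox{for all }y\in P_1\cap P_2.
\end{equation}
The next lemma provides such a function near the boundary of $P_1\cap P_2$.

\begin{lemma}\label{L8}
There is a function $w_0$ on $E$, positively homogeneous of degree one, which is smooth and has no critical points on $E\setminus\{0\}$, and which satisfies $(\ref{6.2})$ on the boundary of $P_1\cap P_2$. Moreover, $S_\pm:=S\cap\{\pm w_0\ge 0\}$ is homotopy equivalent to $S\cap\{\pm k>0\}$.
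\end{lemma}

\begin{proof}
We approximate $k_i$, uniformly on $S$, by sublinear functions $\tilde k_i$ that are smooth on $E\setminus\{0\}$ (see \cite[Sect. 3.4]{Sch14}), and we put $w_0=\tilde k_1-\tilde k_2$. Along such an approximation, all accumulation points of gradients of $\tilde k_i$ at points converging to $y$ belong to $\partial k_i(y)$, by \cite[Thm. 24.5]{Roc70}. We show that every sufficiently good approximation has the stated properties.

Suppose that (\ref{6.2}) fails along a sequence of approximations, at boundary points $y'$ of $P_1\cap P_2$ converging to $y$. Suppressing the index, we have
$$\nabla\tilde k_1(y')+s_1\zeta_1=\nabla\tilde k_2(y')+s_2\zeta_2,$$
where $\zeta_i\in\partial k_i(y')$ and $s_i\ge 0$, and where $s_i=0$ if $k_i(y')<1$. We divide by $2+s_1+s_2$ and pass to a subsequence. This gives
$$\lambda_1\eta_1=\lambda_2\eta_2,\qquad \eta_i\in\partial k_i(y),\qquad \lambda_i=\lim\frac{1+s_i}{2+s_1+s_2}.$$
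The scalar product with $y$ yields $\lambda_1k_1(y)=\lambda_2k_2(y)$. If $k_1(y)<1$, then $k_2(y)=1$ and $\lambda_1\le 1/2\le\lambda_2$, a contradiction. Likewise, $k_2(y)<1$ is impossible. So $k_1(y)=k_2(y)=1$, whence $\lambda_1=\lambda_2$ and $\eta_1=\eta_2$. This contradicts (\ref{6.1}). Thus (\ref{6.2}) holds on the boundary. In particular, $\nabla w_0\ne 0$ there, and by homogeneity on all of $E\setminus\{0\}$.

Let $\theta\in S$ and $k(\theta)=0$. The compact convex set $\partial k_1(\theta)-\partial k_2(\theta)$ is orthogonal to $\theta$, and by (\ref{6.1}) it does not contain $0$. Separation, upper semicontinuity of the subdifferentials and a partition of unity give a smooth tangent vector field $Z$ on $S$ and a number $\varepsilon>0$ such that
$$\langle Z(\theta),\zeta\rangle\ge 1\quad\mbox{for }\theta\in Q:=S\cap\{|k|\le 2\varepsilon\},\quad \zeta\in\partial k_1(\theta)-\partial k_2(\theta).$$
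For sufficiently good approximations, $\langle Z,\nabla w_0\rangle>0$ on $Q$ and $|w_0-k|<\varepsilon$ on $S$. In $Q$, the function $k$ increases at rate at least one along the flow of $Z$, and $w_0$ increases as well. The flow therefore defines deformation retractions of both $S_+$ and $S\cap\{k>0\}$ onto $S\cap\{k\ge 2\varepsilon\}$. The backward flow does the same for the other sign.
\end{proof}

By Euler's identity, $0$ is a regular value of $w_0|_S$. So $S_+$ and $S_-$ are compact smooth manifolds with common boundary. We now remove the singularity of $w_0$ at $0$; for questions of this kind, compare King \cite{Kin77}.

We use the $h$-cobordism theorem in its relative form (see \cite{Sma62, Mil65}). Let $M$ be a compact smooth manifold with corners, of dimension at least six. Suppose that its boundary consists of $M_-$, $M_+$ and a product $\partial M_-\times[-1,1]$ joining them. If $M$ is simply connected and the inclusions $M_\pm\subset M$ are homotopy equivalences, then the product structure extends to a diffeomorphism $M\cong M_-\times[-1,1]$.

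\begin{lemma}\label{L9}
Let $S_+$ be contractible. Suppose that $d\le 4$, or that $d\ge 6$ and $S_-$ is simply connected. Then there is a smooth function $w$ on $E$ without critical points that agrees with $w_0$ outside a bounded set.
\end{lemma}

\begin{proof}
Let $d\le 4$. Then $S_+$ is a smooth closed ball in $S$. This is elementary for $d\le 3$. For $d=4$, the boundary of a compact contractible $3$-manifold is a $2$-sphere, and by Alexander's theorem a smooth $2$-sphere in ${\mathbb S}^3$ bounds a smooth ball on each side. By the disc theorem \cite[Ch. 8, Thm. 3.1]{Hir76}, an isotopy of $S$ carries a hemisphere onto $S_+$ (for $d=1$, $S_+$ is already a hemisphere).

We transport a linear function defining the hemisphere by this isotopy, and then interpolate linearly to $w_0|_S$. In this way we obtain a smooth family $\phi_s$, $0\le s\le 1$, of functions on $S$ with regular value $0$, where $\phi_0$ is the restriction of a nonzero linear function and $\phi_1=w_0|_S$. We put
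$$w(\rho\theta):=\rho\,\phi_{s(\rho)}(\theta)\quad\mbox{for }\rho\ge 0,\ \theta\in S,$$
where $s(\cdot)$ is smooth with values in $[0,1]$, equal to $0$ for small $\rho$ and to $1$ for large $\rho$. The gradient of $w$ has tangential part $\nabla_S\phi_s$ and radial part $\phi_s+\rho s'(\rho)\partial_s\phi_s$. The sum $|\phi_s|+|\nabla_S\phi_s|$ has a positive lower bound, and we can make $|\rho s'(\rho)|$ uniformly as small as we wish. Then $w$ has no critical points.

Let $d\ge 6$. By Alexander duality, $S_-$ is acyclic. Being simply connected, it is contractible. Choose $R$ so large that $[-1/R,1/R]$ consists of regular values of $w_0|_S$, and put
$$M:=\{y\in E:|y|\le R,\ |w_0(y)|\le 1\},\qquad M_\pm:=M\cap\{w_0=\pm 1\}.$$
Then $M$ is a compact manifold with corners. It is star-shaped, and hence contractible. Radial projection maps $M_\pm$ diffeomorphically onto $S\cap\{\pm w_0\ge 1/R\}$, so $M_\pm$ is contractible as well. The rest of the boundary, $M\cap\{|y|=R\}$, is a product with $w_0$ as its second coordinate. The $h$-cobordism theorem extends this coordinate to a function $w:M\to[-1,1]$ without critical points, with $w=\pm1$ on $M_\pm$. By the uniqueness of collars, we can arrange that $w=w_0$ near $\partial M$. We extend $w$ by $w_0$ outside $M$.
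\end{proof}

We can now complete the proof of Theorem \ref{T3}. By its hypotheses and Lemma \ref{L8}, Lemma \ref{L9} applies. Replacing $w$ by $\lambda w(\cdot/\lambda)$ with small $\lambda>0$, we may assume that $w=w_0$ outside a compact subset of the interior of $P_1\cap P_2$. Then $w$ satisfies (\ref{6.2}).

Choose $\beta>0$ so large that $w-\beta|\cdot|^2$ has negative definite Hessian on $P_2$. For sufficiently small $\varepsilon>0$, the functions
$$H(y):=e^{-\varepsilon\beta|y|^2}\quad\mbox{on }P_1,\qquad G(y):=e^{\varepsilon(w(y)-\beta|y|^2)}\quad\mbox{on }P_2$$
are concave. The homogeneous extension of $G$ of degree one (with respect to $o\in\R^n$) is a concave gauge on $D$, which we again denote by $G$. For $x\in C$ we define
$$F(x):=\min_{y\in P_1}\frac{\langle x,y\rangle}{H(y)},\qquad F_j(x):=F(x)+\frac1j\langle x,\xi\rangle.$$
The passage from $H$ to $F$ is, up to sign, the copolarity of pseudo-cones (see \cite{Sch24a}). The function $F$ is continuous, concave and nonnegative on $C$, and each $F_j$ is a concave gauge on $C$.

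We claim that there is no homogeneous potential for $(F_j^j,G^j)$ if $j$ is sufficiently large. Otherwise, Lemma \ref{L7} provides unit vectors $x_j\in C\cap D^*$ and $y_j\in D\cap C^*$ for infinitely many $j$. A subsequence converges to a pair $(x,y)$, and $\langle x,y\rangle>0$ by transversality. We rescale $y$ so that $y\in P_1\cap P_2$. In the limit, (\ref{5.1}) and (\ref{5.2}) become
\begin{eqnarray}
\langle z,y\rangle F(x)&\ge&F(z)\langle x,y\rangle\quad\mbox{for all }z\in C,\label{6.3}\\
\langle x,z\rangle G(y)&\ge&G(z)\langle x,y\rangle\quad\mbox{for all }z\in D.\label{6.4}
\end{eqnarray}
By (\ref{6.4}), the point $y$ minimizes $\langle x,\cdot\rangle/G$ on $P_2$.

The affine function tangent to $H$ at $y$ is the restriction to $E$ of $\langle z,\cdot\rangle$, for some $z\in\R^n$. It majorizes $H$ on $P_1$. Hence $z\in C$ and $F(z)\ge 1$, while $\langle z,y\rangle=H(y)$. Now (\ref{6.3}) gives $F(x)\ge\langle x,y\rangle/H(y)$. This means that $y$ also minimizes $\langle x,\cdot\rangle/H$ on $P_1$.

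With $\ell=\log\langle x,\cdot\rangle$, the first order conditions for the two minima are
$$\nabla\log G(y)-\nabla\ell(y)\in N_2(y),\qquad \nabla\log H(y)-\nabla\ell(y)\in N_1(y).$$
Subtraction gives $\varepsilon\nabla w(y)\in N_2(y)-N_1(y)$, which contradicts (\ref{6.2}). This proves the claim and Theorem \ref{T3}. Together with Theorem \ref{T2}, it yields Theorem \ref{T1}. \hfill$\Box$

\vspace{2mm}

\noindent{\bf Remark.} For $n=3$, Theorem \ref{T1} takes a simple form. If a transversal pair satisfies (\ref{A}), then the boundaries of the planar convex bodies $P_1$ and $P_2$ cross in a finite, even number of points. The pair is universally solvable if and only if this number is different from two. For $n=6$, the first part of the proof of Lemma \ref{L9} still gives the conclusion of Theorem \ref{T3} whenever $S_+$ is diffeomorphic to a ball.

\begin{thebibliography}{99}

\bibitem{Bre91} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions. Comm. Pure Appl. Math. {\bf 44} (1991), 375--417.

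\bibitem{Caf92} L. A. Caffarelli, Boundary regularity of maps with convex potentials. Comm. Pure Appl. Math. {\bf 45} (1992), 1141--1151.

\bibitem{CF25} T. C. Collins, B. Firester, On a general class of free boundary Monge--Amp\`ere equations. Preprint, 2025.

\bibitem{CFT25} T. C. Collins, B. Firester, F. Tong, Homogeneous optimal transport maps between oblique cones. arXiv:2511.01692.

\bibitem{CFT26} T. C. Collins, B. Firester, F. Tong, Optimal regularity of optimal transport and degenerations of convex cones. arXiv:2609.37847.

\bibitem{CT25} T. C. Collins, F. Tong, Boundary regularity of optimal transport maps on convex domains. arXiv:2507.05395.

\bibitem{CTY24} T. C. Collins, F. Tong, S.-T. Yau, A free boundary Monge--Amp\`ere equation and applications to complete Calabi--Yau metrics. Preprint, 2024.

\bibitem{Hir76} M. W. Hirsch, Differential Topology. Springer, New York, 1976.

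\bibitem{HLYZ16} Y. Huang, E. Lutwak, D. Yang, G. Zhang, Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems. Acta Math. {\bf 216} (2016), 325--388.

\bibitem{JS22} Y. Jhaveri, O. Savin, On the regularity of optimal transports between degenerate densities. Arch. Ration. Mech. Anal. {\bf 245} (2022), 819--861.

\bibitem{Kin77} H. C. King, The number of critical points in Morse approximations. Compositio Math. {\bf 34} (1977), 285--288.

\bibitem{Mil65} J. Milnor, Lectures on the $h$-Cobordism Theorem. Princeton University Press, 1965.

\bibitem{Pal66} R. S. Palais, Lusternik--Schnirelman theory on Banach manifolds. Topology {\bf 5} (1966), 115--132.

\bibitem{Roc70} R. T. Rockafellar, Convex Analysis. Princeton University Press, 1970.

\bibitem{Sch14} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory. 2nd ed., Cambridge University Press, 2014.

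\bibitem{Sch24a} R. Schneider, Pseudo-cones. Adv. in Appl. Math. {\bf 155} (2024), 102657.

\bibitem{Sch24b} R. Schneider, Weighted cone-volume measures of pseudo-cones. arXiv preprint, July 2024.

\bibitem{Sma62} S. Smale, On the structure of manifolds. Amer. J. Math. {\bf 84} (1962), 387--399.

\end{thebibliography}

\end{document}
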